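\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oW}{\overline{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loss}{\mathrm{loss}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\avg}{avg}

\title{Minimax Regret for Linear and Kernel MDPs, Including the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study episodic reinforcement learning with transitions that are linear in a known feature map of finite or infinite dimension. There are $K$ episodes of length $H$, so $T=HK$ steps, with $A$ actions and an arbitrary state space. For features whose information gain $\gamma$ grows at most like a power of $T$ below one, we give a polynomial time algorithm with regret $O(H\sqrt{\gamma T\log(AT)})+\gamma\poly(H,\log(AT))$. We prove matching lower bounds in two settings. For large $K$, the minimax regret of $d$-dimensional linear MDPs is $\tilde\Theta(\sqrt{dH^3K\min(d,\log A)})$, which for polynomially many actions is a factor of about $\sqrt d$ below the known upper bound. For the Mat\'ern kernel of smoothness $\nu$ on subsets of $\R^D$ it is $\tilde\Theta(H\,T^{(\nu+D)/(2\nu+D)})$. This answers a question of Vakili (COLT 2024), including its part about the horizon, for initial states that are fixed in advance. The dependence on the state space is removed with the ridge leverage coreset that Esfandiari, Kacham, Mirrokni, Woodruff and Zhong designed for geometric streaming.
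\end{abstract}

\section{Introduction}
Reinforcement learning in a large state space needs a model that lets experience at one state inform decisions at another. A basic model assumes a known feature map $\phi(s,a)$ in which the rewards and transition probabilities are linear. This is a \emph{linear MDP} when $\phi$ takes values in $\R^d$, and a \emph{kernel MDP} when it takes values in a Hilbert space. In the second case the features are typically close to a low dimensional subspace, and the information gain $\gamma$ plays the role of $d$. The learner plays $K$ episodes of $H$ steps. Its regret is the total value that it loses against an optimal policy. We write $T=HK$, and $\tilde O$ and $\tilde\Theta$ hide powers of $\log T$.

For contextual bandits ($H=1$) with polynomially many actions, the optimal regret is $\tilde\Theta(\sqrt{dK})$. For linear MDPs the best known bound is $\tilde O(d\sqrt{H^3K})$, and the instances that match it have exponentially many actions. The extra $\sqrt d$ is a serious loss for kernels, where $\gamma$ can be a power of $T$. Vakili \cite{vakili} asked for the optimal growth of the regret of kernel MDPs in the number of episodes and in the horizon, and for an algorithm that attains it. Our main result gives the right dependence on all of these parameters together.

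\begin{theorem}[Informal]
Suppose the information gain grows at most like a power of $T$ below one. There is a polynomial time algorithm which, on any state space with $A$ actions, has regret
\[
O\bigl(H\sqrt{\gamma T\log(AT)}\bigr)+\gamma\cdot\poly(H,\log(AT))
\]
with high probability.
\end{theorem}

The second term is linear in $\gamma$, so it is of lower order even when $\gamma=T^{0.99}$. The algorithm runs policy optimization with a step size that is scaled, at each state, by the current uncertainty about the value of that state. Then $\poly(H,\log(AT))$ policy updates reduce the uncertainty by a constant factor, however small it already is. With so few updates, each one can be given its own data.

We complement the algorithm with lower bounds and obtain the following two rates.

\begin{theorem}[Informal]
For $K\ge d^2\poly(H,\log(AT))$, the minimax regret of $d$-dimensional linear MDPs with $A$ actions is $\tilde\Theta\bigl(\sqrt{dH^3K\min(d,\log A)}\bigr)$.
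\end{theorem}

\begin{theorem}[Informal]
For $K\ge\poly(H)$, the minimax regret of kernel MDPs with the Mat\'ern-$\nu$ kernel, over state-action spaces contained in a fixed cube of $\R^D$, is $\tilde\Theta\bigl(H\,T^{(\nu+D)/(2\nu+D)}\bigr)$.
\end{theorem}

To handle arbitrary state spaces we use the key idea of Esfandiari, Kacham, Mirrokni, Woodruff and Zhong \cite{ekmwz}. They keep a row of a matrix when its ridge leverage score with respect to the rows already kept is large. Few rows are kept, because online ridge leverage scores have a small sum, and the kept rows control every linear query on all rows up to a small additive error. We take the rows to be the features and the queries to be probabilities of sets of next states. It follows that a set of states which is rarely reached from the coreset is rarely reached by \emph{every} policy. We apply this to the set of states where some confidence interval fails. The same bound on the sum of scores also pays for exploration.

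\subsection{Previous Work}
Azar et al.\ \cite{azar} found the minimax regret of tabular MDPs. For linear MDPs, Jin et al.\ \cite{jin} proved regret $\tilde O(\sqrt{d^3H^4K})$. He et al.\ \cite{he} and Agarwal et al.\ \cite{voql} improved the leading term to $\tilde O(d\sqrt{H^3K})$, with additive terms that are higher powers of $d$ and $H$. This matches the lower bound of Zhou et al.\ \cite{zgs}, which uses $2^{\Theta(d)}$ actions. Our bound recovers that leading term for large action sets and improves it when $\log A\ll d$. For contextual bandits, the rate $\sqrt{dK}$ is due to Auer \cite{auer} and Chu et al.\ \cite{chu}, and its kernel version to Valko et al.\ \cite{valko}.

For kernel MDPs, Yang et al.\ \cite{yang} take a union bound over a class of value functions, and their bound need not be sublinear for Mat\'ern kernels. Chowdhury and Oliveira \cite{chowdhury} avoid the union bound under an optimistic closure assumption. For Mat\'ern kernels, Vakili and Olkhovskaya \cite{vo} state the bound $\tilde O(H^2K^{(\nu+D)/(2\nu+D)})$, although the later note \cite{vakili} treats the problem as open. Maran et al.\ \cite{maran} obtain the exponent $(\nu+2D)/(2\nu+2D)$ for a larger class of smooth MDPs. A recent preprint of Hu and Simchi-Levi \cite{hu} addresses minimax regret for Sobolev kernels. We have not compared our bounds with its theorems, and we claim no priority for the exponent of $K$ alone. Our contribution is the optimal joint dependence on horizon, dimension and number of episodes, for general features.

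\paragraph{Ideas from Earlier Work.} The coreset of \cite{ekmwz} builds on \cite{wy,cmp,braverman}. The bound on the sum of scores is known in the bandit literature as the elliptical potential lemma \cite{aps}. Core sets of features were used with a simulator in \cite{lsw}, and domination of all policies by one measure is studied as coverability in \cite{xie}. Separating data into levels to preserve independence goes back to \cite{auer}, and action elimination in MDPs to \cite{evendar}. Our exploration routine modifies optimistic policy optimization \cite{cai}, in the form with fresh on-policy data of Liu et al.\ \cite{liu}. The regression weights follow \cite{zg,he}. We also use reward shaping \cite{ng}, reference value functions \cite{zzj} and the total variance argument of \cite{azar}. The lower bounds adapt instances from \cite{zgs,scarlett}.

\paragraph{Limits of the Results.} The polynomial in the additive term has a large degree, so we do not determine the minimax regret for small $K$. The initial states may be arbitrary but must be fixed in advance. Some such condition is needed, since adaptively chosen contexts force regret $\Omega(A^{1/4}\sqrt{dK})$ for $2\le A\le d$ already in linear contextual bandits \cite{tjin}. Finally, the Mat\'ern lower bound uses two states and $D$-dimensional actions. We do not claim that rate for every prescribed split of the $D$ coordinates between states and actions.

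\section{Preliminaries}\label{sec:prelim}
The state space is $\cS$, the action set $\cA$ has size $A$, and $\cZ=\cS\times\cA$. All sets and functions are measurable. Playing $z=(s,a)$ at step $h\in[H]$ produces an \emph{outcome} $(\rho,s')$, where the reward $\rho\in[0,1]$ has mean $r_h(z)$ and $s'\sim P_h(\cdot\mid z)$. We write $P_hf(z)$ for the mean of $f(s')$. A function of the state is also viewed as a function of $z$. The value functions are $V^\pi_h,V_h^*,Q_h^*$, and $\pi^*$ is an optimal policy. The initial states $s_1^1,\dots,s_1^K$ are fixed in advance. If $\pi^k$ is played in episode $k$, the regret is $\sum_k(V_1^*-V_1^{\pi^k})(s_1^k)$.

Given an initial state $s_1$ and functions $u=(u_h)$, let $J(\pi,u)=\E_\pi\sum_hu_h(z_h)$. The expectation is over a fresh trajectory, with $\pi$ and $u$ held fixed. We use the identity $(V_1^*-V_1^\pi)(s_1)=J(\pi,V^*-Q^*)$.

The learner knows a map $\phi$ from $\cZ$ to a separable Hilbert space.

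\begin{assumption}\label{as:lin}
For every $h$ and every $f:\cS\to[-1,1]$, each of $r_h$ and $P_hf$ has the form $\langle\phi(\cdot),\theta\rangle$ with $\|\theta\|\le1$.
\end{assumption}

Any other norm bound can be absorbed by scaling $\phi$. In particular, the assumption in \cite{vakili} that every density $P_h(s'\mid\cdot)$ has bounded norm gives the condition on $P_hf$ when $\cS$ has finite volume.\footnote{In \cite{vakili} the rewards are known, deterministic and not necessarily linear. In that case, leave the reward out of each regression below and add $r_h$ to the estimate. The proofs are unchanged.} Taking $f=1$ shows $\phi(z)\ne0$. The information gain is
\[
\Gamma(N)=\sup_{z_1,\dots,z_N}\ln\det\Bigl(I+\sum_{i\le N}\phi(z_i)\phi(z_i)^\top\Bigr).
\]

\begin{assumption}\label{as:gain}
For some $\gamma\ge1$ and a known $\alpha\in[0,1)$, we have $\Gamma(N)\le\gamma\max(1,N/T)^\alpha$ for all $N$.
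\end{assumption}

We write $\|x\|_B^2=\langle x,Bx\rangle$, and $\clip(x;w)$ for the point of $[-w,w]$ nearest to $x$. The symbol $\lesssim$ hides an absolute constant. We use three standard facts, valid for any $L>0$.
\begin{itemize}
\item[(F1)] A martingale started at $0$, with increments at most $c$ in absolute value and total conditional variance at most $v$, ends within $\sqrt{2vL}+\frac23cL$ of $0$ with probability at least $1-2e^{-L}$ \cite{freedman}.
\item[(F2)] Let $Z_k\in[0,1]$ be adapted, with conditional means $\mu_k$. Each of $\sum Z_k\le2\sum\mu_k+L$ and $\sum\mu_k\le2\sum Z_k+2L$ fails with probability at most $e^{-L}$. This is Markov's inequality with the conditional bounds $\E e^{Z_k}\le e^{2\mu_k}$ and $\E e^{-Z_k}\le e^{-\mu_k/2}$.
\item[(F3)] Over $R$ rounds with at most $e^L$ actions and gains in $[-1,1]$, exponential weights with rate $\sqrt{2L/R}$ has regret at most $\sqrt{2LR}$ \cite[Theorem 2.2]{cbl}.
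\end{itemize}

\section{Regret Minimization with Nearly Low Rank Features}\label{sec:main}
Ridge regression at one fixed query has a confidence interval without a factor $\sqrt\gamma$, provided that the sample points and the function being regressed do not depend on the noise. We arrange this by keeping many separate data sets in a fixed order. The policy that feeds a data set depends only on earlier ones. Each episode feeds a random data set, so all of them grow at the same time and see the same kinds of initial states.

The algorithm has two parts. The \emph{coarse levels} estimate $V^*$ by a function $V$ and eliminate bad actions. They waste factors of $H$, so they receive only a small fraction of the episodes. The \emph{fine levels} optimize the shaped reward $r_h+P_hV_{h+1}-V_h$. This reward is small on the surviving actions, so the factors of $H$ lost in optimizing it do no harm. The remaining task is to estimate $r_h+P_hV_{h+1}$. Since $V$ does not depend on the data of the fine levels, they can use whole trajectories and variance weights for this task.

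Fix $\delta\in(0,1)$ and set
\[
L=\Bigl\lceil\frac{20}{1-\alpha}\ln\frac{2AT}\delta\Bigr\rceil,\quad X=HL,\quad Y=\bigl\lceil X^{29/(1-\alpha)}\bigr\rceil,\quad M=\lceil\log_2T\rceil,\quad\xi=\frac\delta{T^4},\quad\eps=\sqrt{\frac{L\gamma}K}.
\]
Note that $L\ge\max(14,M,\ln A)$ and $H^3\xi\le1/K\le\eps$. Until Theorem~\ref{thm:main} we assume
\begin{equation}\label{eq:burn}
\eps\le Y^{-2},\qquad\text{that is,}\qquad K\ge L\gamma Y^4,
\end{equation}
and we \emph{divide all rewards by $H$}, so that values lie in $[0,1]$.

\subsection{Online Ridge Leverage Scores}
We begin with the coreset. The proof is the selection argument of \cite{ekmwz} with a fixed ridge. The coreset is used only in the analysis.

\begin{lemma}[Coreset for transitions]\label{lem:core}
For every integer $n\ge1$ there is $S\subseteq\cZ$ with $|S|\le(2\gamma n)^{1/(1-\alpha)}$ such that for all $h$, $z\in\cZ$ and $E\subseteq\cS$,
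\[
P_h(E\mid z)\le\sum_{z'\in S}P_h(E\mid z')+n^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $\Lambda_S=I/n+\sum_{z'\in S}\phi(z')\phi(z')^\top$. Start with $S=\emptyset$, and add any $z$ with $\|\phi(z)\|_{\Lambda_S^{-1}}>1$ for as long as one exists. Each addition at least doubles $\det(n\Lambda_S)$. After $j\ge1$ additions we therefore have $j\ln2\le\Gamma(jn)\le\gamma nj^\alpha$, which gives the size bound. When the process stops, Cauchy--Schwarz gives, for all $z$ and $\theta$,
\[
\langle\phi(z),\theta\rangle^2\le\|\theta\|_{\Lambda_S}^2=\sum_{z'\in S}\langle\phi(z'),\theta\rangle^2+\|\theta\|^2/n.
\]
Take the vector $\theta$ that represents $P_h\mathbf 1_E$, and take square roots.
\end{proof}

The algorithm stores its data in \emph{lists}. A list has an integer parameter $R\ge1$. Its $i$-th entry consists of a point $z_i$, an outcome $(\rho_i,s_i')$ and a \emph{variance proxy} $\sigma_i^2\in(0,1]$. Starting from $\Lambda_0=I/R$, define
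\[
x_i=\|\phi(z_i)\|_{\Lambda_{i-1}^{-1}},\qquad w_i=\frac1{\max(\sigma_i^2,\sqrt L\,x_i)},\qquad\Lambda_i=\Lambda_{i-1}+w_i\phi(z_i)\phi(z_i)^\top.
\]
If $\Lambda$ is the current matrix, the \emph{width} of the list and its \emph{estimate} for responses $y_i$ are
\[
b(z)=6\sqrt{L/R}\,\|\phi(z)\|_{\Lambda^{-1}},\qquad\hat y(z)=\Bigl\langle\phi(z),\Lambda^{-1}\sum_iw_iy_i\phi(z_i)\Bigr\rangle.
\]
The width depends only on the points and the proxies.

\begin{lemma}[Sum of widths]\label{lem:sum}
Consider a list with $N$ entries whose proxies are at least $1/n$, for an integer $n$. Then $G=\ln\det(R\Lambda_N)\le\Gamma(NRn)$. If $b^{(i)}$ is the width just before entry $i$ is added, then
\[
\sum_i\min\bigl(1,b^{(i)}(z_i)\bigr)\le6\sqrt{\frac{2LG}R\sum_i\sigma_i^2}+12LG.
\]
\end{lemma}
\begin{proof}
The first claim follows from $Rw_i\le Rn$. The number $\tau_i=w_ix_i^2$ is the online ridge leverage score of the row $\sqrt{w_i}\,\phi(z_i)$. The matrix determinant lemma gives $\sum_i\ln(1+\tau_i)=G$, so the numbers $\bar\tau_i=\min(1,\tau_i)$ sum to at most $2G$. By the choice of $w_i$, either $x_i=\sigma_i\sqrt{\tau_i}$ or $x_i=\sqrt L\,\tau_i$. Hence the $i$-th term is at most $6\sigma_i\sqrt{L\bar\tau_i/R}+6L\bar\tau_i$, a bound that is trivial when $\tau_i\ge1$. Now apply Cauchy--Schwarz.
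\end{proof}

Given $R$ lists of parameter $R$, with widths $b_t$ and estimates $\hat y_t$, their \emph{pooled} estimate and width are
\[
\hat y=\frac{\sum_tb_t^{-2}\hat y_t}{\sum_tb_t^{-2}},\qquad b=\Bigl(\frac1R\sum_tb_t^{-2}\Bigr)^{-1/2}.
\]
A single list of parameter $1$ is the case $R=1$. If $\mu$ is a median of the numbers $b_t(z)$, then $b(z)\le\sqrt2\mu$, and at least half of these numbers are at least $\mu$. So for every $w\ge0$,
\begin{equation}\label{eq:median}
\min(b(z),w)\le\frac3R\sum_t\min(b_t(z),w).
\end{equation}
Pooling allows the points of a list to depend on the noise in earlier lists. The following lemma is proved in Appendix~\ref{app:query}.

\begin{lemma}[One query]\label{lem:query}
Consider $R$ random lists of parameter $R$, each with $\ln\det(R\Lambda)\le T$, and $\sigma$-fields $\cG_1\subseteq\dots\subseteq\cG_R$. Let $\theta$ be $\cG_1$-measurable with $\|\theta\|\le2$. Suppose that $\cG_t$ determines the points and proxies of list $t$ and the responses of the earlier lists. Suppose also that, given $\cG_t$, the responses $y_i$ of list $t$ are independent, have means $\langle\phi(z_i),\theta\rangle$ and variances at most $\sigma_i^2$, and lie within $2$ of their means. Then for each fixed $z$,
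\[
\Pr\bigl[\,|\hat y(z)-\langle\phi(z),\theta\rangle|>b(z)\,\bigr]\le6Te^{-L}.
\]
\end{lemma}

\subsection{The Algorithm}
There are $M$ coarse levels with $R=X^4$ \emph{rounds} each, and $M$ fine levels with $R=X^{24}$ rounds each. For every round $t$ and step $h$, a level owns two lists, both initially empty. The \emph{evaluation list} has parameter $1$ and width $b^{\mathrm{ev}}_{t,h}$. The \emph{reserve list} has parameter $R$ and width $b_{t,h}$.

A \emph{certificate} consists, for each $h$, of functions $Q_h,F_h:\cZ\to[0,1]$ and $W_h:\cZ\to[\xi,1]$, and of nonempty sets $\cA_h(s)\subseteq\cA$ of \emph{active} actions. Here $Q_h$ estimates $Q_h^*$, the function $F_h$ estimates the second moment $F_h^*=P_h[(V_{h+1}^*)^2]$, and $W_h$ bounds the errors. We put
\[
V_h(s)=\max_{a\in\cA_h(s)}Q_h(s,a),\qquad\oW_h(s)=\max_{a\in\cA_h(s)}W_h(s,a),\qquad V_{H+1}=\oW_{H+1}=0.
\]
The \emph{trivial} certificate has $Q=F=0$, $W=1$ and all actions active.

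\paragraph{Exploring.} A level is given a certificate. Its \emph{bonuses} are $\beta_{t,h}=\min(b_{t,h},\oW_h)$. It is also given reward functions $u_1,\dots,u_R$ with $|u_{t,h}|\le\oW_h$. For $t=1,\dots,R$ it sets $v_{t,H+1}=0$ and computes, for $h=H,\dots,1$,
\begin{align*}
\pi_{t,h}(a\mid s)&\propto\mathbf 1[a\in\cA_h(s)]\,\exp\Bigl(\frac{\sqrt{2L/R}}{\oW_h(s)}\sum_{t'<t}q_{t',h}(s,a)\Bigr),\\
q_{t,h}&=\clip\Bigl(\frac{u_{t,h}}H+\hat y+b^{\mathrm{ev}}_{t,h}\,;\ \frac{H-h+1}H\,\oW_h\Bigr),\qquad v_{t,h}(s)=\sum_a\pi_{t,h}(a\mid s)\,q_{t,h}(s,a).
\end{align*}
Here $\hat y$ is the estimate of the evaluation list $(t,h)$ for the responses $v_{t,h+1}(s_i')$.

\paragraph{Refining.} A coarse level turns two old certificates into a new one, for $h=H,\dots,1$. It pools its $R$ reserve lists of step $h$. Let $b$ be the pooled width, and let $\hat y_1,\hat y_2,\hat y_3$ be the pooled estimates for the responses $\rho_i+V_{h+1}(s_i')$, $V_{h+1}(s_i')^2$ and $\oW_{h+1}(s_i')$, formed with the new certificate. The candidate triple is
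\[
\bigl(\hat y_1,\ \hat y_2,\ \max(\hat y_3,0)+2b+\xi\bigr),
\]
with the first two entries projected to $[0,1]$. At each $z$, the new $(Q_h,F_h,W_h)$ is whichever of the candidate and the two old triples has the smallest third entry. Let $\mathcal B$ be the intersection of the two old active sets at $s$, or $\cA$ if this is empty. Then
\[
\cA_h(s)=\Bigl\{a\in\mathcal B:(Q_h+W_h)(s,a)\ge\max_{a'\in\mathcal B}(Q_h-W_h)(s,a')\Bigr\}.
\]

\paragraph{Algorithm 1.} Let $\cC^{0,k}$ and $\cC^{m,0}$ be trivial for all $k$ and $m$. In episode $k$, do the following with the current lists.
\begin{enumerate}
\item For $m=1,\dots,M$, coarse level $m$ explores with $\cC^{m-1,k}$ and $u_t=\beta_t$. It then refines $\cC^{m-1,k}$ and $\cC^{m,k-1}$ into $\cC^{m,k}$.
\item All fine levels use the certificate $\cC^{M,k}$. Set $g_h^0=-7\oW_h$. For $m=1,\dots,M$, fine level $m$ explores with $u_t=(g^{m-1}+168\beta_t)/175$. It then sets
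\[
g_h^m=\clip\bigl(\hat y-b-V_h\,;\ 7\oW_h\bigr),
\]
where $\hat y$ and $b$ are pooled from its reserve lists of step $h$, for the responses $\rho_i+V_{h+1}(s_i')$.
\item Draw coarse level $m$ with probability $p_m=X^{-11}2^{m-M}$, or fine level $m$ with probability $p_m'=c\,2^{m-M}$, where $c\le1$ makes the total one. Draw a uniform round $t$ of that level, a uniform step $h$ and a fair coin. Play the policy $\pi_t$ of that level.
\item On heads, append the transition at step $h$ to the evaluation list $(t,h)$. On tails in a coarse level, append it to the reserve list $(t,h)$. On tails in a fine level, append \emph{every} transition of the episode to the reserve list of round $t$ for its step. Discard all other observations.
\end{enumerate}
The proxy of a new entry is $1$ in a coarse level. In a fine level it is computed from $\cC^{M,k}$ at the new point and never changed. It is $\min(1,2W_h+1/Y)$ for an evaluation list, and the projection of $3(F_h-Q_h^2+6W_h+3/H)$ to $[1/H,1]$ for a reserve list.

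By \eqref{eq:burn}, there are at most $T$ lists, and at most $T$ estimates are computed per episode. Also, Lemma~\ref{lem:sum} gives $\ln\det(R\Lambda)\le\Gamma(TY)\le\gamma Y\le T$ for every list.

\subsection{Bounding the Regret}
The \emph{target} of an estimate at step $h$ is $P_hf$ if its responses are $f(s_i')$, and $r_h+P_hf$ if they are $\rho_i+f(s_i')$. The estimate is \emph{accurate} at $s$ if it is within its width of its target at $(s,a)$ for all $a$. A family of sets $E_h\subseteq\cS$, with $E_{H+1}=\emptyset$, is \emph{negligible} if $E_1$ contains no initial state and $P_h(E_{h+1}\mid z)\le\xi$ for all $h$ and $z$. Given such a family, we call a state \emph{good} at step $h$ if it is outside $E_h$. Under any policy, $s_h$ is good with probability at least $1-\xi$. We write $P_h^\circ f=P_h(f\mathbf 1_{\cS\setminus E_{h+1}})$.

The first lemma is deterministic.

\begin{lemma}\label{lem:cert}
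Suppose all estimates of the coarse levels are accurate outside a negligible family. Then every certificate $\cC^{m,k}$ satisfies the following at every good state $s$ and for every action.
\begin{itemize}
\item[(a)] $|Q_h-Q_h^*|\le W_h$, \ $|F_h-F_h^*|\le2W_h$ \ and \ $P_h^\circ\oW_{h+1}\le W_h$.
\item[(b)] All optimal actions are active, $|V_h-V_h^*|\le\oW_h$, and active actions have $V_h^*-Q_h^*\le4\oW_h$.
\item[(c)] For $m,k\ge1$, the set $\cA_h(s)$ and the number $\oW_h(s)$ are no larger than in $\cC^{m-1,k}$ and in $\cC^{m,k-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
The trivial certificate satisfies (a) and (b). Assume that the two old certificates do, and use downward induction on $h$. By accuracy, the third entry $W'$ of the candidate satisfies
\begin{equation}\label{eq:cand}
P_h\oW_{h+1}+b+\xi\le W'\le P_h\oW_{h+1}+3b+\xi.
\end{equation}
By (b) at step $h+1$, we have $P_h|V_{h+1}-V_{h+1}^*|\le P_h\oW_{h+1}+\xi$. Squaring numbers in $[0,1]$ at most doubles their difference. So the candidate satisfies (a). Each old triple satisfies (a) with the new $\oW_{h+1}$, by (c) at step $h+1$. This proves (a).

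Both old active sets contain the optimal actions, so $\mathcal B$ is their intersection, and (c) follows. By (a), no optimal action is removed, and hence $|V_h-V_h^*|\le\oW_h$. If $a$ is active and $a^*$ is optimal, then
\[
(Q_h^*+2W_h)(s,a)\ge(Q_h+W_h)(s,a)\ge(Q_h-W_h)(s,a^*)\ge V_h^*(s)-2W_h(s,a^*).\qedhere
\]
\end{proof}

We record two consequences. Call a policy \emph{admissible} for a certificate if it plays active actions at good states. The policy $\pi^*$ is admissible, and so are the policies $\pi_t$ of a level that explores with this certificate. For admissible $\pi$, part (a) shows that $\E_\pi[\oW_h(s_h)\mathbf 1[s_h\text{ is good}]]$ grows by at most $\xi$ per step. Hence
\begin{equation}\label{eq:super}
\E_\pi\oW_h(s_h)\le\oW_1(s_1)+H\xi.
\end{equation}
Next, let $\Sigma_h=F_h^*-(Q_h^*)^2+2/H$. The variance of $V_{h+1}^*(s')$ is $F_h^*-(Q_h^*-r_h)^2$, which is at most $\Sigma_h$. In particular $\Sigma_h\ge0$. At good states, part (a) gives
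\begin{equation}\label{eq:proxy}
\Sigma_h+2W_h+1/H\le F_h-Q_h^2+6W_h+3/H\le\Sigma_h+10W_h+1/H.
\end{equation}

The next lemma combines Lemmas~\ref{lem:core}, \ref{lem:query} and~\ref{lem:cert}. It is proved in Appendix~\ref{app:good}.

\begin{lemma}\label{lem:good}
With probability at least $1-\delta/2$, there is a negligible family outside which all estimates of all episodes are accurate.
\end{lemma}

From now on we work on this event. For a given level and episode, with initial state $s_1$, write $\bar\beta=\frac1R\sum_t\beta_t$ and
\[
\On=\frac1R\sum_tJ(\pi_t,\beta_t),\qquad\Ev=\frac1R\sum_tJ\bigl(\pi_t,\min(1,b_t^{\mathrm{ev}})\bigr),\qquad\reg=\frac1R\sum_t(V_1^*-V_1^{\pi_t})(s_1).
\]
These are the on-policy bonus, the on-policy evaluation width and the regret of the level. In the following bound, the optimization error is proportional to the current uncertainty $\oW_1(s_1)$.

\begin{lemma}[Exploration]\label{lem:explore}
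For every level, episode and admissible policy $\pi$,
\[
\frac1R\sum_t\bigl(J(\pi,u_t)-J(\pi_t,u_t)\bigr)\le H^2\sqrt{2L/R}\;\oW_1(s_1)+3H\,\Ev+O(\eps).
\]
\end{lemma}
\begin{proof}
Let $e_{t,h}=q_{t,h}-u_{t,h}/H-P_hv_{t,h+1}$, so that $|e_{t,h}|\le3$ everywhere. Consider a good state and an active action, and let $y^\circ=u_{t,h}/H+P_h^\circ v_{t,h+1}$. Since $|v_{t,h+1}|\le\frac{H-h}H\oW_{h+1}$, Lemma~\ref{lem:cert}(a) gives $|y^\circ|\le\frac{H-h+1}H\oW_h$. Before clipping, $q_{t,h}$ lies in $[y^\circ-\xi,\,y^\circ+2b_{t,h}^{\mathrm{ev}}+\xi]$. Clipping moves it towards $y^\circ$, so it stays in this interval. Therefore
\[
-2\xi\le e_{t,h}\le3\min(1,b_{t,h}^{\mathrm{ev}})+2\xi.
\]
For any policy $\pi'$, telescoping gives $J(\pi',u_t)/H=v_{t,1}(s_1)+J(\pi',q_t-v_t)-J(\pi',e_t)$. The middle term vanishes for $\pi'=\pi_t$. Subtracting the identities for $\pi$ and $\pi_t$ and averaging over $t$, we get
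\[
\frac1{HR}\sum_t\bigl(J(\pi,u_t)-J(\pi_t,u_t)\bigr)\le J\Bigl(\pi,\frac1R\sum_t(q_t-v_t)\Bigr)+3\,\Ev+O(H\xi).
\]
Apply (F3) at each state to the gains $q_{t,h}/\oW_h$. It shows that $\frac1R\sum_t(q_{t,h}-v_{t,h})\le\sqrt{2L/R}\,\oW_h$ on active actions. On other actions the left side is at most $2$, and $\pi$ plays them with probability at most $\xi$ per step. The lemma follows from \eqref{eq:super} and $H^3\xi\le\eps$.
\end{proof}

We write $\avg$ for the average over the $K$ episodes. Each episode feeds a given list with a fixed probability $\kappa$. In a level with $R$ rounds that is drawn with probability $p$, we have $\kappa=p/(2R)$ for fine reserve lists and $\kappa=p/(2HR)$ for all other lists.

\begin{lemma}[Average widths]\label{lem:avg}
With probability at least $1-3Te^{-L}$, the following holds for every list. Let $t$, $h$, $R$ and $b$ be its round, step, parameter and width. Let $\sigma^2(z)$ be the proxy that an entry at $z$ would receive in the current episode, and let $\bar\sigma^2=\avg\E_{\pi_t}\sigma^2(z_h)$. Then
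\[
\avg\E_{\pi_t}\min(1,b(z_h))\lesssim\eps\sqrt{\frac{\chi\bar\sigma^2}{R\kappa}}+\frac{\eps^2\chi}\kappa,
\]
where $\chi=Y^\alpha$ for fine evaluation lists and $\chi=1$ for all other lists.
\end{lemma}
\begin{proof}
Apply (F2) three times, along the episodes. The final length of the list is $N\le2\kappa K+L$. Its proxies sum to at most $2\kappa K\bar\sigma^2+L$. Finally, $\kappa K$ times the left side of the claim is at most $2\sum_i\min(1,b^{(i)}(z_i))+2L$.

Now use Lemma~\ref{lem:sum}. A reserve list has $\kappa\le1/(2R)$ and $n\le H$, so $NRn\le T+LRH\le2T$. A coarse evaluation list has $NRn\le K$, and a fine one has $NRn\le KY$. In all cases $G\le2\gamma\chi$, and the claim follows from $\eps^2=L\gamma/K$.
\end{proof}

We work on this event as well.

\begin{lemma}[Coarse levels]\label{lem:coarse}
Let $\omega_m$ be the average over $k$ of $\oW_1(s_1^k)$ in $\cC^{m,k}$, and let $\reg_m$ be the regret of coarse level $m$. Then $\omega_M\lesssim X^{10}\eps$ and $\sum_mp_m\avg\reg_m\lesssim\eps$.
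\end{lemma}
\begin{proof}
Fix $m$ and $k$. Let $\oW$ belong to $\cC^{m,k}$ and $\oW^{\mathrm{old}}$ to $\cC^{m-1,k}$. Let $\pi$ play an action attaining the maximum in the definition of $\oW_h(s)$. By Lemma~\ref{lem:cert}(c), $\pi$ is admissible for $\cC^{m-1,k}$. At a good state and the action of $\pi$, \eqref{eq:cand} and \eqref{eq:median} give
\[
\oW_h\le\min\bigl(\oW_h^{\mathrm{old}},\,P_h\oW_{h+1}+3b+\xi\bigr)\le P_h\oW_{h+1}+9\bar\beta_h+\xi.
\]
Hence $\oW_1(s_1)\le9J(\pi,\bar\beta)+2H\xi$. Since $R=X^4$ and $L\ge14$, we have $9H^2\sqrt{2L/R}\le1/4$. Lemma~\ref{lem:explore} now gives
\[
\oW_1(s_1)\le\tfrac14\oW_1^{\mathrm{old}}(s_1)+O(\On+H\,\Ev+\eps).
\]
The left side in Lemma~\ref{lem:avg} is at most $1$, so for the lists of this level it is $O(\eps/\sqrt\kappa)=O(\eps\sqrt{HX^4/p_m})$. Therefore
\[
\omega_m\le\omega_{m-1}/4+O\bigl(X^{4.5}\eps/\sqrt{p_m}\bigr).
\]
With $p_0=p_1/2\le1/T$ we have $\omega_0=1\le\eps/\sqrt{p_0}$. By induction, $\omega_m\lesssim X^{4.5}\eps/\sqrt{p_m}$. Since $p_M=X^{-11}$, the first claim follows.

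By Lemma~\ref{lem:cert}(b) and \eqref{eq:super}, $\avg\reg_m\lesssim H\omega_{m-1}+\eps$. Thus $\sum_mp_m\avg\reg_m\lesssim X^{5.5}\eps\sum_m\sqrt{p_m}+\eps\lesssim\eps$.
\end{proof}

\begin{lemma}[Fine levels]\label{lem:fine}
If $\reg_m'$ is the regret of fine level $m$, then $\sum_mp_m'\avg\reg_m'\lesssim\eps\sqrt H$.
\end{lemma}
\begin{proof}
Fix an episode and let $g_h=r_h+P_hV_{h+1}-V_h$. Then $J(\pi,g)=(V_1^\pi-V_1)(s_1)$ for every $\pi$. Consider a good state and an active action. By Lemma~\ref{lem:cert},
\[
|g_h|\le P_h|V_{h+1}-V_{h+1}^*|+(V_h^*-Q_h^*)+|V_h^*-V_h|\le(\oW_h+\xi)+4\oW_h+\oW_h\le7\oW_h.
\]
So $g_h^0\le g_h$ there. For $m\ge1$, accuracy and \eqref{eq:median} give
\[
0\le g_h-g_h^m\le\min(2b,14\oW_h)\le42\bar\beta_h.
\]
At all other pairs $|g_h-g_h^m|\le9$. Put $\loss_m=J(\pi^*,|g-g^m|)$. In level $m$ we thus have
\begin{gather*}
J(\pi^*,g^{m-1})\ge J(\pi^*,g)-\loss_{m-1},\qquad J(\pi_t,g^{m-1})\le J(\pi_t,g)+9H\xi,\\
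168\,J(\pi^*,\bar\beta)\ge4\,\loss_m-36H\xi.
\end{gather*}
Substitute these into Lemma~\ref{lem:explore} with $\pi=\pi^*$, multiplied by $175$. Since $H^2\sqrt{L/R}\le X^{-10}$, we obtain
\begin{equation}\label{eq:rec}
\reg_m'+4\,\loss_m\le\loss_{m-1}+O\bigl(\On+H\,\Ev+X^{-10}\oW_1(s_1)+\eps\bigr).
\end{equation}
We now average over the episodes. By Lemma~\ref{lem:coarse}, the term $X^{-10}\oW_1(s_1)$ averages to $O(\eps)$, and $\omega_M\lesssim1/Y$ by \eqref{eq:burn}.

\emph{Evaluation lists.} By \eqref{eq:super}, these have $\bar\sigma^2\le2(\omega_M+H\xi)+1/Y\lesssim1/Y$. Also $1/\kappa\le2X^{25}/p_m'$. Using Lemma~\ref{lem:avg}, then $Y^{1-\alpha}\ge X^{29}$ and $\eps\le Y^{-2}$, we get
\[
\avg H\,\Ev\lesssim H^2\Bigl(\eps\sqrt{\frac{Y^{\alpha-1}X^{25}}{p_m'}}+\frac{\eps^2Y^\alpha X^{25}}{p_m'}\Bigr)\le\frac\eps{\sqrt{p_m'}}+\frac\eps{Lp_m'}.
\]

\emph{Reserve lists.} For every policy, $\E_\pi F_h^*(z_h)=\E_\pi V_{h+1}^*(s_{h+1})^2$. Shifting the index gives
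\[
J(\pi,\Sigma)\le2+J\bigl(\pi,(V^*)^2-(Q^*)^2\bigr)\le2+2J(\pi,V^*-Q^*)\le4.
\]
By \eqref{eq:proxy} and \eqref{eq:super}, the values $\bar\sigma^2$ of the $H$ reserve lists of one round therefore sum to $O(1+H\omega_M)=O(1)$. These lists have $R\kappa=p_m'/2$. Lemma~\ref{lem:avg} and Cauchy--Schwarz over $h$ give
\[
\avg\On\lesssim\eps\sqrt{\frac H{p_m'}}+\frac{\eps^2X^{25}}{p_m'}\le\eps\sqrt{\frac H{p_m'}}+\frac\eps{Lp_m'}.
\]

Multiply the average of \eqref{eq:rec} by $p_m'$ and sum over $m$. Since $p_{m+1}'=2p_m'$, each term $\loss_m$ with $m\ge1$ on the right is absorbed by the left. Also $p_1'\loss_0\le(2/T)\cdot9H\lesssim\eps$. What remains is
\[
\sum_mp_m'\avg\reg_m'\lesssim\eps\sqrt H\sum_m\sqrt{p_m'}+\eps M/L+\eps\lesssim\eps\sqrt H.\qedhere
\]
\end{proof}

We now return to rewards in $[0,1]$ and drop assumption \eqref{eq:burn}.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:lin} and~\ref{as:gain}, with probability at least $1-\delta$ the regret of Algorithm~1 is at most
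\[
C\,H\sqrt{\gamma TL}+\gamma\,(HL)^{120/(1-\alpha)},
\]
where $C$ is an absolute constant and $L=\lceil\frac{20}{1-\alpha}\ln\frac{2AT}\delta\rceil$.
\end{theorem}
\begin{proof}
If \eqref{eq:burn} fails, any learner has regret at most $HK\le\gamma XY^4\le\gamma X^{120/(1-\alpha)}$. Otherwise, given the past, the rescaled regret of an episode lies in $[0,1]$ and has mean $\sum_mp_m\reg_m+\sum_mp_m'\reg_m'$. By (F2) and Lemmas~\ref{lem:coarse} and~\ref{lem:fine}, the total rescaled regret is $O(K\eps\sqrt H+L)=O(\sqrt{\gamma TL})$. The failure probability is at most $\delta/2+(3T+1)e^{-L}\le\delta$. Multiplying by $H$ undoes the scaling.
\end{proof}

\subsection{Implementation of Algorithm 1}
The algorithm does not use $\gamma$, and it may play arbitrarily if $K<LY^4$. Otherwise it defines $\poly(T)$ functions over the whole run. Estimates and widths are given by the usual kernel ridge regression formulas, which need only inner products of features. Once the regression coefficients are stored, the values of each function at a state $s$ follow from these inner products and the values of earlier functions \emph{at the same state}. So all functions can be evaluated at a state in one pass. This is needed only at the $O(T)$ observed states. The total cost is $\poly(T,A)$ operations on real numbers and kernel evaluations.

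\section{Lower Bounds}\label{sec:lower}
We use the normalization of \cite{jin} for linear MDPs: $\phi(z)\in\R^d$ has norm at most $1$, and the vectors $\theta$ in Assumption~\ref{as:lin} have norm at most $\sqrt d$.

\begin{theorem}\label{thm:lower}
Let $H\ge2$, and fix any learner.
\begin{itemize}
\item[(i)] If $d\ge5$, $A\ge2$ and $K\ge d^2H$, there is a $d$-dimensional linear MDP with $A$ actions on which the expected regret is $\Omega\bigl(\sqrt{dH^3K\min(d,\log A)}\bigr)$.
\item[(ii)] If $T\ge(4H)^{2+D/\nu}$, there is a kernel MDP with $\cZ\subseteq[0,3]^D$ and the Mat\'ern-$\nu$ kernel on which the expected regret is $\Omega\bigl(H\,T^{(\nu+D)/(2\nu+D)}\bigr)$. The norm bound of this MDP and the implied constant depend only on the kernel and on $D$.
\end{itemize}
\end{theorem}
\begin{proof}
Both instances have \emph{live} states with reward $0$ and one absorbing state $\star$ with reward $1$. At step $h$, action $a$ moves the live state $i$ to $\star$ with probability $\frac1{2H}+f_{h,i}(a)$, where $|f_{h,i}|\le\frac1{4H}$. Otherwise the state stays at $i$. Let $a_h^k$ be the action that the learner takes at step $h$ of episode $k$ if it is still live. We may draw these actions at the start of the episode.

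For $h\le H/2$, the learner is live at step $h$ with probability at least $1/2$, whatever its actions. Moreover $V_{h+1}^*(\star)-V_{h+1}^*(i)\ge(H-h)(1-1/H)^{H-1}\ge H/(2e)$. So an episode that starts at $i$ has expected regret at least
\begin{equation}\label{eq:lb}
\frac H{4e}\sum_{h\le H/2}\E\bigl[\max f_{h,i}-f_{h,i}(a_h^k)\bigr].
\end{equation}
Suppose two instances differ in a single function, $f_{h,i}$ against $f_{h,i}'$. By the chain rule and the Bernoulli bound $\mathrm{kl}(p,p')\le(p-p')^2/(p'(1-p'))$, the KL divergence between the two runs is at most
\begin{equation}\label{eq:kl}
8H\sum_{k:\,s_1^k=i}\E\bigl[(f_{h,i}-f_{h,i}')(a_h^k)^2\bigr],
\end{equation}
with the expectation taken in the first instance.

(i) Let $\ell=\min(\lfloor\log_2A\rfloor,\lfloor(d-3)/2\rfloor)$ and $n=\lfloor(d-1)/(2\ell+2)\rfloor$. There are $n$ live states, and the initial states cycle through them. The actions are the points of $\{\pm1\}^\ell$, repeated if necessary. Let $f_{h,i}(a)=\Delta\langle\eta_{h,i},a\rangle$, where the $\eta_{h,i}\in\{\pm1\}^\ell$ are independent and uniform and $\Delta=\sqrt{n/(128T)}$. The condition on $K$ gives $\ell\Delta\le1/(4H)$.

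Take $\phi(i,a)=e_i\otimes(1,a)/\sqrt{\ell+1}$, and give $\star$ one further coordinate. For $|f|\le1$, the function $P_hf$ is represented by a vector of squared norm at most $1+n(\ell+1)(1+4\ell\Delta^2)\le d$. So this is a linear MDP.

Each live state starts at most $2K/n$ episodes. By \eqref{eq:kl}, flipping one coordinate of $\eta_{h,i}$ gives divergence at most $64T\Delta^2/n=1/2$, and hence total variation at most $1/2$. In an episode that starts at $i$, each coordinate of $a_h^k$ therefore disagrees with $\eta_{h,i}$ with probability at least $1/4$. Each disagreement costs $2\Delta$ in \eqref{eq:lb}. The expected regret is $\Omega(H^2K\ell\Delta)=\Omega(\sqrt{H^3Kn\ell^2})$, and $n\ell=\Omega(d)$.

(ii) There is one live state, and $\cA=[0,1]^D$. We identify the live state-action pairs with $[0,1]^D$ and those of $\star$ with $[2,3]^D$. Let $m=\lceil(64T)^{1/(2\nu+D)}\rceil$ and $\Delta=m^{-\nu}\le1/(4H)$. Divide $\cA$ into $N=m^D\ge2$ equal cubes. Fix a smooth $\psi\ge0$ with maximum $1$ and support in $(0,1)^D$, and let $\psi_j$ be its rescaled copy in cube $j$. Let $f_h=\Delta\psi_{j_h}$ with independent uniform $j_h\in[N]$.

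The Mat\'ern norm is equivalent to the Sobolev norm of order $\nu+D/2$ \cite[Chapter 10]{wendland}. By scaling, $\Delta\psi_j$ has norm $O(1)$. The indicators of the two large cubes are restrictions to $\cZ$ of fixed smooth functions of compact support. So $r_h$ and $P_hf$ have norm $O(1)$ for $|f|\le1$.

Fix $h$ and the functions at the other steps. Let $N_j$ count the episodes in which $a_h^k$ lies in cube $j$. Let $\E_0$ refer to $f_h=0$ and $\E_j$ to $f_h=\Delta\psi_j$. By \eqref{eq:kl} and Pinsker's inequality, $\E_jN_j\le\E_0N_j+K\sqrt{4H\Delta^2\E_0N_j}$. The average of the right side over $j$ is at most $K/N+K\sqrt{4T\Delta^2/N}\le3K/4$. Now \eqref{eq:lb} gives expected regret $\Omega(H^2K\Delta)$, which is the claimed bound.
\end{proof}

\section{Applications to Linear and Kernel MDPs}
Large or infinite action sets can be reduced to finite ones. Under Assumption~\ref{as:lin}, $Q_h^*$ is $H$-Lipschitz in the feature vector. At each state, keep a set of actions whose features form a $1/T$-net of the features at that state. This loses at most $H/T$ per step and $H$ in total. For known nonlinear rewards we also match the reward to within $1/T$, which multiplies the size of the net by $O(T)$. We assume that such a net is given.

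\paragraph{Linear MDPs.} After scaling $\phi$ by $\sqrt d$, Assumption~\ref{as:lin} holds and $\Gamma(N)\le d\ln(1+N)$. So Assumption~\ref{as:gain} holds with $\alpha=1/2$ and $\gamma=d\ln(1+T)+2d$. Theorem~\ref{thm:main} with $\delta=1/T$ gives expected regret
\[
O\Bigl(\sqrt{dH^3K\,\log T\,\log(AT)}\Bigr)+d\cdot\poly(H,\log(AT)).
\]
The net allows us to assume $\log A=O(d\log(dT))$. Together with Theorem~\ref{thm:lower}(i), this shows that the minimax regret is $\tilde\Theta\bigl(\sqrt{dH^3K\min(d,\log A)}\bigr)$ for $K\ge d^2\poly(H,\log(AT))$.

\paragraph{Mat\'ern Kernels.} Let $\Delta_j$ be the infimum, over subspaces $U$ of dimension at most $j$, of $\sup_z\mathrm{dist}(\phi(z),U)$. This is the $\ell_\infty$ subspace approximation cost studied in \cite{ekmwz}. The determinant of a positive definite matrix is at most the product of the determinants of its blocks on $U$ and $U^\perp$. Hence
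\[
\Gamma(N)\le j\ln\bigl(1+N\sup_z\|\phi(z)\|^2\bigr)+N\Delta_j^2.
\]
For the Mat\'ern-$\nu$ kernel on a cube in $\R^D$, the power function estimate for interpolation on a grid gives $\Delta_j=O(j^{-\nu/D})$ \cite[Chapter 11]{wendland}. So Assumption~\ref{as:gain} holds with $\gamma=O(T^{D/(2\nu+D)}\log T)$ and any fixed $\alpha\in(\frac D{2\nu+D},1)$. The feature map is H\"older continuous, so the nets have size $\poly(T)$. For $K\ge\poly(H)$ the first term of Theorem~\ref{thm:main} dominates, and the expected regret is
\[
O\bigl(H\,T^{(\nu+D)/(2\nu+D)}\log T\bigr).
\]
This is within a factor $O(\log T)$ of Theorem~\ref{thm:lower}(ii). The constants and the polynomial depend on the kernel, the cube and the norm bound.

\paragraph{Squared Exponential Kernels.} On a cube in $\R^D$ we have $\Gamma(N)=O(\log^{D+1}N)$ \cite{srinivas}. The same argument gives regret $\tilde O(\sqrt{H^3K})$ for $K\ge\poly(H)$.

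\appendix
\section{Omitted Proofs from Section~\ref{sec:main}}
\subsection{Proof of Lemma~\ref{lem:query}}\label{app:query}
Write $\phi=\phi(z)$ and let $\Lambda^{(t)}$ be the matrix of list $t$. Put $d_t=\|\phi\|_{(\Lambda^{(t)})^{-1}}$ and $U=\sum_td_t^{-2}$. Then $b(z)=6\sqrt{L/U}$ and $\hat y(z)=U^{-1}\sum_td_t^{-2}\hat y_t(z)$.

\emph{Bias.} With the responses replaced by their means, the error of $\hat y_t(z)$ would be
\[
R^{-1}\bigl|\langle\phi,(\Lambda^{(t)})^{-1}\theta\rangle\bigr|\le2d_t/\sqrt R,
\]
because $\Lambda^{(t)}\succeq I/R$. By Cauchy--Schwarz, the pooled bias is at most $2U^{-1}R^{-1/2}\sum_td_t^{-1}\le2/\sqrt U$.

\emph{Noise.} The rest of the error is $Z/U$, where
\[
Z=\sum_t\ \sum_{i\text{ in list }t}c_{t,i}\bigl(y_i-\langle\phi(z_i),\theta\rangle\bigr),\qquad c_{t,i}=d_t^{-2}w_i\langle\phi,(\Lambda^{(t)})^{-1}\phi(z_i)\rangle.
\]
The coefficients $c_{t,i}$ are $\cG_t$-measurable. From $w_i\sigma_i^2\le1$ and $\sum_iw_i\phi(z_i)\phi(z_i)^\top\preceq\Lambda^{(t)}$ we get $\sum_ic_{t,i}^2\sigma_i^2\le d_t^{-2}$. The matrix of a list only grows, so $|c_{t,i}|\le d_t^{-1}w_ix_i\le d_t^{-1}/\sqrt L$.

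For a fixed $v>0$, let $Z_v$ be the part of $Z$ that comes from the lists $t$ with $\sum_{t'\le t}d_{t'}^{-2}\le v$. This condition is $\cG_t$-measurable. So $Z_v$ is the final value of a martingale with total conditional variance at most $v$ and increments at most $2\sqrt{v/L}$. By (F1), $|Z_v|\le(\sqrt2+\frac43)\sqrt{vL}$ except with probability $2e^{-L}$.

Since $I\preceq R\Lambda^{(t)}\preceq e^TI$, we have $1\le U\|\phi\|^2\le e^T$. Take a union bound over $v=2^j/\|\phi\|^2$ for $0\le j\le2T$. One of these values lies in $[U,2U]$, and for it $Z_v=Z$. Thus $|Z|\le4\sqrt{UL}$ except with probability $6Te^{-L}$. The total error is then at most $(4\sqrt L+2)/\sqrt U\le b(z)$.\qed

\subsection{Proof of Lemma~\ref{lem:good}}\label{app:good}
\paragraph{The order of the data.} Condition on the level, round, step and coin drawn in every episode. We generate the stored data of the whole run in the following order instead of in time order. We take the coarse levels $1,\dots,M$ and then the fine levels $1,\dots,M$. Within a level we take the rounds $t=1,\dots,R$, and within a round we generate:
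\begin{enumerate}
\item the reserve data, which means only the points in a coarse level and the whole trajectories in a fine level;
\item the evaluation lists for $h=H,\dots,1$, each with its points first and its outcomes second.
\end{enumerate}
After the last round of a coarse level we generate the outcomes of its reserve lists, for $h=H,\dots,1$, and for each $h$ in the order of $t$.

In every episode, the policy $\pi_t$ of a level depends only on earlier levels and on what has been generated for the earlier rounds of its own level. In particular, a coarse level never uses its own reserve outcomes to choose its policies. The initial states are fixed. So this order and the time order are both topological orders of the same dependency graph, and they give the same joint law. Whenever we generate the outcomes of a list, they are independent and have the laws that the MDP prescribes at its points.

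We now check the conditioning required by Lemma~\ref{lem:query} for an estimate at step $h$ in a fixed episode. It uses a fixed initial part of each list. The proxies in a fine level depend only on the points and the coarse data.
\begin{itemize}
\item For an evaluation list $(t,h)$, the function $v_{t,h+1}$ is determined before the outcomes of that list are generated.
\item For a pooled estimate in a coarse level, the functions $V_{h+1}$ and $\oW_{h+1}$ use the reserve outcomes of that level only at steps after $h$. This includes their dependence on certificates from earlier episodes. Let $\cG_t$ contain everything generated before the outcomes of reserve list $(t,h)$.
\item For a pooled estimate in a fine level, $V_{h+1}$ depends only on coarse data. The reserve episodes of round $t$ are independent given all earlier data. Let $\cG_t$ contain those earlier data, together with these episodes up to their points at step $h$.
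\end{itemize}
In each case Assumption~\ref{as:lin} represents the target by a vector of norm at most $2$, and the responses lie in an interval of length $2$. Only the condition on the variances remains.

\paragraph{Coarse levels.} Here all proxies equal $1$, so that condition holds. Let $E_h^{\mathrm c}$ be the set of states at which some coarse estimate for step $h$ is inaccurate. There are at most $T^2$ estimates. By Lemma~\ref{lem:query}, each fixed state lies in $E_h^{\mathrm c}$ with probability at most $\zeta=6AT^3e^{-L}$.

Let $S$ be the coreset of Lemma~\ref{lem:core} for $n=\lceil16/\xi^2\rceil$. Since $\gamma\le T$, its size is at most $n_0=(34T^9/\delta^2)^{1/(1-\alpha)}$. The set $S$ is not random, so Fubini's theorem gives $\E\sum_{z'\in S}P_h(E_{h+1}^{\mathrm c}\mid z')\le n_0\zeta$. By Markov's inequality, this sum exceeds $\xi/4$ with probability at most $4n_0\zeta/\xi$. Hence, by Lemma~\ref{lem:core},
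\begin{equation}\label{eq:half}
E_1^{\mathrm c}\text{ contains no initial state}\qquad\text{and}\qquad P_h(E_{h+1}^{\mathrm c}\mid z)\le\xi/2\quad\text{for all }h,z,
\end{equation}
except with probability
\[
K\zeta+4Hn_0\zeta/\xi\le30AT^8n_0e^{-L}/\delta\le\delta/8.
\]
The last inequality holds by the choice of $L$.

\paragraph{The proxies in the fine levels.} The event \eqref{eq:half} and the sets $E_h^{\mathrm c}$ are determined before any fine episode is generated. Given \eqref{eq:half}, some point stored by a fine level at a step $h$ has its state in $E_h^{\mathrm c}$ with probability at most $T\xi\le\delta/8$. Suppose that this does not happen, and apply Lemma~\ref{lem:cert} to the family $(E_h^{\mathrm c})$.

Consider an entry at a point $z$ that is stored in episode $k$ and used in episode $k'>k$. We mark the functions of $\cC^{M,k'}$ with a prime and leave those of $\cC^{M,k}$ unmarked. Let $f:\cS\to[-1,1]$ satisfy $|f|\le\oW_{h+1}'$ at good states. Parts (c) and (a) of Lemma~\ref{lem:cert} give
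\[
P_h[f^2](z)\le P_h^\circ\oW_{h+1}(z)+\xi\le2W_h(z).
\]
With $f=v_{t,h+1}$, this bounds the variance of an evaluation response by $2W_h(z)$. With $f=V_{h+1}'-V_{h+1}^*$, it shows that the reserve response $\rho+V_{h+1}^*(s')+f(s')$ has variance at most $3(H^{-2}+\Sigma_h(z)+2W_h(z))$. All variances are also at most $1$. By \eqref{eq:proxy}, every response therefore has variance at most its proxy.

\paragraph{Fine levels.} We do not condition on the event just described. Instead, for each estimate of a fine level, define a modified estimate by replacing each response whose conditional variance exceeds its proxy with its conditional mean. Which responses are replaced is determined before their outcomes are generated. So Lemma~\ref{lem:query} applies to every modified estimate.

Let $E_h^{\mathrm f}$ be the set of states at which some modified estimate for step $h$ is inaccurate. By the argument used for the coarse levels, $(E_h^{\mathrm f})$ satisfies \eqref{eq:half} except with probability $\delta/8$. On the event of the previous paragraph no response is replaced, so the modified estimates equal the actual ones. With probability at least $1-3\delta/8$, the family $E_h=E_h^{\mathrm c}\cup E_h^{\mathrm f}$ is therefore negligible and all estimates are accurate outside it.\qed

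\end{document}
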